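# Quantum principal component analysis with little quantum memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\rho$ be an unknown state of $n$ qubits, $d=2^n$, whose largest eigenvalue exceeds the others by at least $\Delta$, and let $P(\rho)$ be its leading eigenprojector. Quantum principal component analysis asks for $\operatorname{tr}(OP(\rho))$, to accuracy $\varepsilon$, from copies of $\rho$. A bounded number of copies suffices with $n+O(1)$ qubits of quantum memory. Without memory, the known bounds were $\Omega(\sqrt d)$ and $O(d)$.

We prove that for all $\Delta,\gamma\in(0,1)$ there are constants $\varepsilon,c>0$ for which $d^{1-\gamma}$ copies are necessary, even if $cn$ qubits stay coherent during the whole experiment. The same holds for an unlimited quantum memory that receives $cn$ qubits from each copy. For single-copy measurements we find the exact order of the sample complexity, for all small $\varepsilon$ outside narrow transition windows. It is $d^{h/(h+1)}$, where
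$$h=\Big\lceil\log_2\frac{\log(1/\varepsilon)}{\log\log(1/\varepsilon)}\Big\rceil .$$
We also show that $o(n)$ qubits of memory do not lower the optimal exponent $2/3$ for estimating $\operatorname{tr}\rho^3$ and $\operatorname{tr}\rho^4$.

## 1. Introduction and main results

Properties of the leading eigenvector of a mixed state are needed in quantum machine learning and in error mitigation (see [12], [7], [8]). Lloyd, Mohseni and Rebentrost [12] showed that a quantum computer can estimate them from a number of copies independent of the dimension $d$. Huang et al. [6] proved that $\Omega(\sqrt d)$ copies are needed if the copies are measured one at a time, and the problem became a standard example of the advantage of quantum memory. Liu, Gong, Du and Cai [11] obtained the bound $\Omega(\min\{\sqrt d,d/2^q\})$ for a $q$-qubit memory that is reset after every two copies. On the other side, $O(d)$ single-copy measurements suffice to estimate the whole state in operator norm [5]. As far as we know, the true exponent has not been determined.

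The closest earlier work is by Liu [10], who showed that the single-copy complexity of estimating $\operatorname{tr}\rho^k$ and $\operatorname{tr}(O\rho^k)$ is $\Theta(d^{h/(h+1)})$ with $h=\lceil\log_2k\rceil$. That lower bound uses states whose largest eigenvalue is small in terms of $k$. It also uses the factorization of the likelihood over the copies, which fails as soon as one qubit is carried from copy to copy. Lower bounds with quantum memory are known for purity, Pauli observables and stabilizer states, in models with reset [3], [9] and with persistent memory [2], [1], [13]. We know of none that exceeds $\sqrt d$ for principal components or for moments at constant additive error.

We now fix the notation and describe the problem. Throughout, $d=2^n$. The operator norm and the Euclidean norm are written $\|\cdot\|$, and the Hilbert–Schmidt norm is written $\|\cdot\|_2$. A contraction is a matrix of operator norm at most $1$. Constants, including those hidden in $\lesssim$ and $\asymp$, may depend on fixed parameters such as $\Delta,k,\varepsilon$. They never depend on $n$ or on the protocol.

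A *protocol* with $N$ copies has a finite-dimensional memory space $\mathcal M$, initially in a fixed pure state. In round $t$ it receives a fresh copy of $\rho$ and applies an instrument
$$M_{y,z}:\mathcal M\otimes\mathbb C^d\to\mathcal M,\qquad \sum_{y,z}M_{y,z}^*M_{y,z}=I .$$
It records the outcome $x_t=(y,z)$. The instrument may depend on a random seed and on the whole earlier record $x_{<t}$. The output is a function of the seed and of $x=(x_1,\dots,x_N)$. Using one operator per outcome loses no generality, since Kraus indices may be recorded. We take the outcome sets finite to simplify the notation.

We say that the protocol has *width* $b\in\mathbb N$ if for each of its instruments there are matrices $F_y\succeq0$ on $\mathbb C^d$ with
$$\sum_zM_{y,z}^*M_{y,z}\preceq I\otimes F_y,\qquad \operatorname{rank}F_y\le b,\qquad \sum_yF_y\preceq bI. \tag{1.1}$$
This covers three models.

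* *Single-copy protocols*, where $\mathcal M=\mathbb C$, have width $1$.
* *Protocols with $q$ qubits of persistent memory*, where $\dim\mathcal M=2^q$, have width $4^q$. Take $z$ trivial and $F_y=2^q\operatorname{tr}_{\mathcal M}M_y^*M_y$, and use $H\preceq2^q\,I\otimes\operatorname{tr}_{\mathcal M}H$ for $H\succeq0$.
* *Protocols that keep $q$ qubits of each copy* have width $2^q$. Here an instrument $N_y:\mathbb C^d\to\mathbb C^{2^q}$ acts on the copy alone, and its output is then processed jointly with a memory of any size. Take $F_y=N_y^*N_y$.

Fix $\Delta\in(0,1)$. Let $\mathcal S_\Delta$ be the set of states whose two largest eigenvalues satisfy $\lambda_1-\lambda_2\ge\Delta$. Let $O$ be a known Hermitian contraction. A protocol is *$\varepsilon$-accurate for $O$* if, for every $\rho\in\mathcal S_\Delta$, its output is within $\varepsilon$ of $\operatorname{tr}(OP(\rho))$ with probability at least $2/3$. As in [6], the lower bounds hold for the Pauli observable $Z$ on the first qubit. Put
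$$\varepsilon_k:=\Big(\frac{1-\Delta}{8k}\Big)^k .$$

**Theorem 1.1.** *Let $k\ge2$, $h=\lceil\log_2k\rceil$ and $\varepsilon<\varepsilon_k$. There is a constant $C$ such that, for all large $n$, every protocol of width $b$ that is $\varepsilon$-accurate for $Z$ uses*
$$N\ge d^{\,1-\frac2{h+3}}\,(bn)^{-C}$$
*copies. For $k=3$ and $k=4$ the exponent of $d$ can be replaced by $2/3$.*

Choosing first $k$ large and then $c$ small gives the following statement.

**Corollary 1.2.** *For all $\Delta,\gamma\in(0,1)$ there are $\varepsilon,c>0$ with the following property for large $n$. Suppose a protocol has at most $cn$ qubits of persistent memory, or keeps at most $cn$ qubits of each copy. If it is $\varepsilon$-accurate for $Z$, then it uses at least $2^{(1-\gamma)n}$ copies.*

The gap $\Delta$ may be arbitrarily close to $1$. Thus, even for nearly pure states, one expectation value of the leading eigenvector costs almost as much as the whole eigenvector. Without memory we can identify the exponent.

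**Theorem 1.3.** *There is a constant $C_\Delta$, depending only on $\Delta$, such that the following holds for all $k\ge2$, $h=\lceil\log_2k\rceil$ and large $n$.*

*(i) If $\varepsilon<\varepsilon_k$, every single-copy protocol that is $\varepsilon$-accurate for $Z$ uses $N\gtrsim d^{h/(h+1)}$ copies.*

*(ii) If $\varepsilon\ge(C_\Delta/k)^k$, then for every $O$ there is an $\varepsilon$-accurate single-copy protocol with $N\lesssim d^{h/(h+1)}$.*

Apply (i) with $k=2^{h-1}+1$ and (ii) with $k=2^h$. The optimal number of copies then satisfies
$$N\asymp d^{h/(h+1)}\qquad\text{whenever}\qquad (C_\Delta/2^h)^{2^h}\le\varepsilon<\varepsilon_{2^{h-1}+1}.$$
As $h\to\infty$, this condition reads
$$(1+o(1))\,2^{h-1}\le\frac{\log(1/\varepsilon)}{\log\log(1/\varepsilon)}\le(1-o(1))\,2^h .$$
In the windows between these ranges, the exponent lies between the two neighboring values.

In particular, as $\varepsilon\to0$ the single-copy exponent is $1-(1+o(1))/\log_2\log(1/\varepsilon)$. With $o(n)$ qubits of memory it is at least $1-(2+o(1))/\log_2\log(1/\varepsilon)$, by Theorem 1.1. We do not know whether this constant $2$ can be lowered to $1$. Nor do we determine the tradeoff when the memory is a large fraction of $n$.

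The same proof applies to moments.

**Corollary 1.4.** *Let $k\ge2$ and $\varepsilon<(16k)^{-k}$. The bounds of Theorem 1.1 hold for every protocol of width $b$ that estimates $\operatorname{tr}\rho^k$ within $\varepsilon$, with probability at least $2/3$, for all states $\rho$. The same is true for $\operatorname{tr}(Z\rho^k)$.*

Together with the upper bound of [10], this shows that the sample complexity of $\operatorname{tr}\rho^3$ and of $\operatorname{tr}\rho^4$ with $o(n)$ qubits of persistent memory is $d^{2/3+o(1)}$.

## 2. Proofs of the main results

Following Liu [10], we join two Gaussian ensembles by a smooth path and bound the derivative of the law of the record by sums over cycles of rounds. Our ensembles are a block form of the twisted cycles whose spectra are used there. We obtain the cycle sums by finitely many integrations by parts, which allows a large top eigenvalue. One such integration, on the sphere, was used for purity in [9].

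The main new step is the estimate of the cycle sums in the presence of memory (Lemmas 2.4–2.8). We represent them by operators on systems that purify the copies, and we cut each cycle into two arcs.

In the lower bounds we may assume that $N\ge1$ and
$$bN\le d^{1-\gamma} \tag{2.1}$$
for a fixed $\gamma>0$, where $1-\gamma$ is the exponent to be proved. We write $\delta:=N/d$ and take $n$ large. We will need the matrix Chernoff inequality for adapted sequences [14].

**Lemma 2.1.** *Let $Y_1,\dots,Y_N\succeq0$ be adapted random $d\times d$ matrices with $\|Y_t\|\le c_0$ and $\mathbb E(Y_t\mid\text{past})\preceq(\mu/N)I$. Then, for $\tau\ge\mu$,*
$$\mathbb P\Big\{\Big\|\sum_tY_t\Big\|\ge\tau\Big\}\le d\,(e\mu/\tau)^{\tau/c_0}.$$

In our applications $c_0\lesssim1$ and $\mu\lesssim d^{-\gamma}$. A constant $\tau$ then makes this probability smaller than any prescribed power of $d$.

To construct the ensembles, put
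$$p=\lfloor d/(2k)\rfloor,\qquad \eta=\frac{1-\Delta}4,\qquad \alpha=1-2\eta,\qquad \kappa=\frac\eta{2k},$$
so that $\varepsilon_k=\kappa^k$. Let $J_0,\dots,J_k:\mathbb C^p\to\mathbb C^d$ be isometries with orthogonal ranges. Since $d-2kp$ is even and nonnegative, the operator
$$J_0J_k^*+J_kJ_0^*+\sum_{0<j<k}J_jJ_j^*$$
extends from the sum of these ranges to a Hermitian involution of $\mathbb C^d$ with trace zero. After a unitary change of the $J_j$, this involution is $Z$.

For $\theta\in[0,\pi]$ and $w=(w_0,\dots,w_{k-1})\in(\mathbb C^p)^k$, define
$$V_0w=\sqrt\alpha\,J_0w_0,\qquad V_jw=\sqrt\kappa\,(J_{j-1}w_{j-1}+J_jw_j)\quad(0<j<k),$$
$$V_kw=\sqrt\kappa\,(J_{k-1}w_{k-1}+e^{i\theta}J_kw_0),$$
and
$$A=\frac\eta dI+\frac1p\sum_{j=0}^kV_jww^*V_j^*,\qquad \rho=\frac A{\operatorname{tr}A}.$$

Let $\mathbb E_g$ denote expectation over a standard complex Gaussian $w$. The trace of $A$ does not depend on $\theta$, and $\mathbb E_g\operatorname{tr}A=1$. We draw $w$ from the law $\nu$ whose density with respect to the Gaussian law is proportional to $(\operatorname{tr}A)^N$. This reweighting cancels the normalization of $\rho^{\otimes N}$; compare [4]. Let $\mathbb P_\theta$ be the resulting law of the record.

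For all $w$ and $\theta$, the matrix $R:=(pA)^{-1/2}$ satisfies
$$\|R\|^2\le c_0:=\frac d{p\eta}\lesssim1,\qquad R\rho R=aI,\qquad a:=\frac1{p\operatorname{tr}A}\le\frac{c_0}d. \tag{2.2}$$

**Lemma 2.2.** *We have $\mathbb E_\nu\|w\|^2\lesssim d$. If a protocol is $\varepsilon$-accurate for $Z$ with $\varepsilon<\varepsilon_k$, then for some value of its seed the total variation distance satisfies $\operatorname{TV}(\mathbb P_0,\mathbb P_\pi)\ge1/3-o(1)$.*

*Proof.* By Jensen's inequality, $\mathbb E_g(\operatorname{tr}A)^N\ge1$. Hence the density of $\nu$ is at most $\exp(N\|w\|^2/p)$. Its Gaussian $L^2$ norm is therefore $e^{O(N)}=e^{o(d)}$. By the Cauchy–Schwarz inequality and the exponential tail bounds for Gaussian norms, $\mathbb E_\nu\|w\|^2\lesssim d$ and $\|w_j\|^2/p\to1$ in $\nu$-probability.

The operator $A-\eta I/d$ is supported on the span of the orthonormal vectors $J_jw_j/\|w_j\|$, $0\le j<k$, and $e^{i\theta}J_kw_0/\|w_0\|$. In this basis its matrix converges in probability to
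$$T=\alpha e_0e_0^*+\kappa\sum_{j=1}^k(e_{j-1}+e_j)(e_{j-1}+e_j)^*.$$
The second term has norm at most $4\kappa\le\eta$. Thus $\lambda_1(T)-\lambda_2(T)\ge\alpha-\eta>\Delta$, and $\rho\in\mathcal S_\Delta$ with probability tending to one.

Let $v$ be the nonnegative unit leading eigenvector of $T$. From $\alpha\le\lambda_1(T)\le\alpha v_0^2+\eta$ we get $v_0^2\ge1/2$. Also $v_j\ge\lambda_1(T)v_j\ge\kappa v_{j-1}$, so $2v_0v_k\ge\kappa^k>\varepsilon$. In probability,
$$\operatorname{tr}(ZP(\rho))\to\sum_{0<j<k}v_j^2+2v_0v_k\cos\theta .$$
Thresholding the output therefore distinguishes $\theta=0$ from $\theta=\pi$ with average success probability at least $2/3-o(1)$. Some value of the seed does at least as well. $\square$

From now on the seed is fixed. Let $E_x\ne0$ be the effect of the record $x$ on $(\mathbb C^d)^{\otimes N}$, and put $Q_x=\operatorname{tr}(E_xA^{\otimes N})>0$. Then
$$\mathbb P_\theta(x)=\frac{\mathbb E_gQ_x}{\mathbb E_g(\operatorname{tr}A)^N}.$$
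For a tuple $\mathbf t=(t_1,\dots,t_m)$ of distinct rounds, define an operator $Y_{\mathbf t}$ on $(\mathbb C^d)^{\otimes m}$ by
$$\operatorname{tr}\big[Y_{\mathbf t}(C_1\otimes\dots\otimes C_m)\big]=\frac{\operatorname{tr}[E_x(A_1\otimes\dots\otimes A_N)]}{p^mQ_x},$$
where $A_{t_i}=C_i$ and $A_t=A$ in all other rounds.

Given matrices $B=(B_1,\dots,B_m)$, let $c_B$ be the linear functional with
$$c_B(Y_1\otimes\dots\otimes Y_m)=\operatorname{tr}(Y_1B_1\cdots Y_mB_m).$$
We call $\sum_{\mathbf t}c_B(Y_{\mathbf t})$ a *cycle sum* and put
$$\Gamma_m:=\sup\ \mathbb E\Big(\Big|\sum_{\mathbf t}c_B(Y_{\mathbf t})\Big|\ \Big|\ w\Big).$$
The supremum is over $\theta$, $w$ and contractions $B_i$.

**Lemma 2.3.** *For every fixed $L>k$,*
$$\operatorname{TV}(\mathbb P_0,\mathbb P_\pi)\lesssim\sum_{m=k}^{L-1}\Gamma_m+d\,\Gamma_L .$$

*Proof.* Put $X(Y)=\sum_jV_j^*YV_j$, and let $\dot X(Y)$ be its derivative in $\theta$ for fixed $Y$. Let $H_m$ be the image of $\sum_{\mathbf t}Y_{\mathbf t}$ under the linear map
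$$Y_1\otimes\dots\otimes Y_m\mapsto X(Y_m)\cdots X(Y_2)\dot X(Y_1).$$
By the product rule, $\partial_\theta Q_x=Q_x\,w^*H_1w$.

The entries of $Q_xH_m$ are polynomials in $w$ and $\bar w$. Apply the identity $\mathbb E_g[\bar w_iF]=\mathbb E_g[\partial F/\partial w_i]$, where $i$ now indexes scalar coordinates, to $F=(Q_xH_mw)_i$, and sum over $i$. The derivative falls either on the final $w$ or on the matrix $A$ in a round not yet used. Since
$$p\operatorname{tr}(Y\,\partial A/\partial w_i)=(w^*X(Y))_i,$$
we obtain
$$\mathbb E_g[Q_xw^*H_mw]=\mathbb E_g[Q_x\operatorname{tr}H_m]+\mathbb E_g[Q_xw^*H_{m+1}w].$$
Iterating and summing over $x$ gives
$$\sum_x|\partial_\theta\mathbb P_\theta(x)|\le\sum_{m=1}^{L-1}\mathbb E|\operatorname{tr}H_m|+\mathbb E|w^*H_Lw|, \tag{2.3}$$
where the expectations are under the joint law of $w$ and $x$.

We claim that $\operatorname{tr}H_m=0$ for $m<k$. View $X(Y)$ as a block matrix indexed by the vertices of a cycle of length $k$, whose edges correspond to $V_1,\dots,V_k$. Its diagonal blocks do not depend on $\theta$. Each edge contributes two off-diagonal blocks, and only those of the last edge depend on $\theta$, through factors $e^{\pm i\theta}$.

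A closed walk of length $m<k$ crosses that edge equally often in both directions. So $\operatorname{tr}[X(Y_m)\cdots X(Y_1)]$ does not depend on $\theta$. Differentiate this functional in $\theta$ and evaluate it on the permutation-invariant tensor $\sum_{\mathbf t}Y_{\mathbf t}$. The result is $m\operatorname{tr}H_m=0$.

For $m\ge k$, the trace of $H_m$ is a sum of boundedly many cycle sums with contractions $B_i$. The same is true of $w^*H_Lw$, except that one $B_i$ has norm at most $\|w\|^2$. Use $\mathbb E_\nu\|w\|^2\lesssim d$ and integrate (2.3) over $\theta$. $\square$

In estimating $\Gamma_m$ we fix $\theta$ and $w$, and $\mathbb E$ refers to the record only. All bounds will be uniform in $\theta$ and $w$.

**Proof of Theorem 1.1.** We write $\Lambda$ for a factor $(bn)^C$, where the constant $C$ may change from line to line.

Let $\Omega=\sum_ie_i\otimes e_i$. Replace the $t$-th copy by its purification $(\rho^{1/2}\otimes I)\Omega\in\mathbb C^d\otimes\mathcal R_t$. The protocol never acts on the reference system $\mathcal R_t$. Given $x_{\le t}$, the joint state of $\mathcal M,\mathcal R_1,\dots,\mathcal R_t$ is a unit vector $\Psi_t$. Put $\Psi=\Psi_N$.

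For the instrument of round $t$, let $f_{y,i}$ be orthonormal eigenvectors of $\rho^{1/2}F_y\rho^{1/2}$ spanning its range, with eigenvalues $\mu_{y,i}>0$. There are at most $b$ of them. By (1.1), $M_{y,z}$ annihilates $\mathcal M\otimes\rho^{1/2}f$ whenever $f$ is orthogonal to all the $f_{y,i}$. Hence
$$\sqrt{\mathbb P(y,z\mid x_{<t})}\;\Psi_t=\sum_iM_{y,z}(\Psi_{t-1}\otimes\rho^{1/2}f_{y,i})\otimes\bar f_{y,i}. \tag{2.4}$$
By (1.1) and (2.2), for every vector $\xi$,
$$\sum_z\|M_{y,z}(\xi\otimes\rho^{1/2}f_{y,i})\|^2\le\mu_{y,i}\|\xi\|^2,\qquad \sum_{y,i}\mu_{y,i}Rf_{y,i}f_{y,i}^*R\preceq abI. \tag{2.5}$$

Once $y$ has been observed, we restrict $\mathcal R_t$ to the span of the vectors $|i\rangle_t:=\bar f_{y,i}$, and we call $i$ a *label*. Let $\mathcal H$ be the tensor product of $\mathcal M$ and all the restricted spaces, so that $\Psi\in\mathcal H$. Put $u_{t,i}=Rf_{y,i}$, and pad this list with zero vectors to length $b$. Define
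$$G_t=\sum_iu_{t,i}\otimes|i\rangle\langle1|_t\ :\ \mathcal H\to\mathbb C^d\otimes\mathcal H,$$
$$K_t=G_tG_t^*=\sum_{i,j}u_{t,i}u_{t,j}^*\otimes|i\rangle\langle j|_t,\qquad D_t=\sum_iu_{t,i}u_{t,i}^*\otimes|i\rangle\langle i|_t .$$
By the Cauchy–Schwarz inequality, $K_t\preceq bD_t$.

The state of the reference systems in $\Psi$ is the transpose of
$$\sigma=(A^{1/2})^{\otimes N}E_x(A^{1/2})^{\otimes N}/Q_x .$$
Moreover $Y_{\mathbf t}=R^{\otimes m}\sigma_{\mathbf t}R^{\otimes m}$, where $\sigma_{\mathbf t}$ is the marginal of $\sigma$ on the rounds $\mathbf t$. Therefore
$$c_B(Y_{\mathbf t})=\big\langle\Psi,\operatorname{tr}_0(K_{t_1}B_1\cdots K_{t_m}B_m)\Psi\big\rangle, \tag{2.6}$$
where the $B_i$ act on the factor $\mathbb C^d$ and $\operatorname{tr}_0$ is the trace over it. Entries of $K_s$ and $K_t$ commute for $s\ne t$, so this trace is invariant under cyclic rotation.

Call an operator *$t$-predictable* if it is determined by $x_{<t}$ and its entries act only on $\mathcal R_1,\dots,\mathcal R_{t-1}$.

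**Lemma 2.4.** *If $W:\mathcal H\to\mathbb C^d\otimes\mathcal H$ and $H:\mathcal H\to\mathcal H$ are $t$-predictable, then*
$$\mathbb E\|G_t^*W\Psi\|^2\le ab^2\,\mathbb E\|W\Psi\|^2,\qquad \mathbb E\big\langle\Psi,H\,(K_t-aI)_{ij}\Psi\big\rangle=0\quad(1\le i,j\le d).$$

*Proof.* The instruments after round $t$ preserve the trace and do not act on the reference systems. So we may replace $\Psi$ by $\Psi_t$. Likewise, $\mathbb E\|W\Psi\|^2=\mathbb E\|W\Psi_{t-1}\|^2$. By (2.4) and (2.5),
$$\mathbb E\big(\|D_t^{1/2}W\Psi_t\|^2\mid x_{<t}\big)\le\sum_{y,i}\mu_{y,i}\|(Rf_{y,i})^*W\Psi_{t-1}\|^2\le ab\|W\Psi_{t-1}\|^2 .$$
The first claim follows from $K_t\preceq bD_t$.

For the second claim, note that $K_t$ is the compression of $(R\otimes I)\Omega\Omega^*(R\otimes I)$, which does not depend on the outcome. Averaged over $x_t$, the system $\mathcal R_t$ is in the state $\rho^{\mathsf T}$ and is uncorrelated with the earlier reference systems. It remains to use $R\rho R=aI$. $\square$

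Let $\Pi_\tau$ be the projector of $\mathcal H$ onto the configurations of labels $(i_1,\dots,i_N)$ for which
$$\Big\|\sum_tu_{t,i_t}u_{t,i_t}^*\Big\|\le\tau .$$
We use the same symbol for $I\otimes\Pi_\tau$. Each of $G_t,G_t^*,K_t$ changes at most one label. So each maps the range of $\Pi_\tau$ into the range of $\Pi_{\tau+c_0}$.

**Lemma 2.5.** *If $\varphi,\varphi_1,\dots,\varphi_N$ lie in the range of $\Pi_\tau$ and $|\zeta(t)|\le1$, then*
$$\Big\|\sum_tG_t\varphi_t\Big\|^2\le b(\tau+c_0)\sum_t\|\varphi_t\|^2,\qquad \Big\|\sum_t\zeta(t)K_t\varphi\Big\|\le b(\tau+2c_0)\|\varphi\| .$$
*Moreover, for every constant $C'$ there is a constant $\tau$ with $\mathbb E\|\Psi-\Pi_\tau\Psi\|^2\le d^{-C'}$.*

*Proof.* For every $\tau'$ we have
$$\Pi_{\tau'}\sum_tK_t\,\Pi_{\tau'}\preceq b\,\Pi_{\tau'}\sum_tD_t\,\Pi_{\tau'}\preceq b\tau' I .$$
So the row operator $\Pi_{\tau'}(G_1,\dots,G_N)$ has squared norm at most $b\tau'$. Taking $\tau'=\tau+c_0$ gives the first inequality. Taking $\tau'=\tau$ gives $\sum_t\|G_t^*\varphi\|^2\le b\tau\|\varphi\|^2$. The second inequality follows by applying the first to $\varphi_t=\zeta(t)G_t^*\varphi$, with $\tau+c_0$ in place of $\tau$.

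For the last claim, measure the label of $\mathcal R_t$ immediately after round $t$. This commutes with all later rounds. So the record and the labels have the same joint law as if the labels were measured in $\Psi$. By (2.5), given all earlier outcomes and labels, the pair $(y,i)$ has probability at most $\mu_{y,i}$. Hence Lemma 2.1 applies to $u_{t,i_t}u_{t,i_t}^*$ with $\mu=abN$, which is at most $c_0d^{-\gamma}$ by (2.1). $\square$

To separate sums over rounds we use the Fourier expansion of an interval in $\mathbb Z/2N\mathbb Z$:
$$\mathbb 1\{s<t\}=\sum_\omega\beta_\omega e^{i\omega t}e^{-i\omega s}\quad(1\le s,t\le N),\qquad \sum_\omega|\beta_\omega|\lesssim n. \tag{2.7}$$

Fix $j\ge2$ and a relative order of $j$ distinct rounds $t_1,\dots,t_j$ in which $t_j$ is the latest. Call a position $i$ a *peak* if $t_i>t_{i'}$ for all $i'<i$. In particular, $1$ and $j$ are peaks. Given nonrandom contractions $B_i$ and nonrandom weights $|\zeta_i(t)|\le1$, define the *arc*
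$$W_{s,l,t}=\sum\zeta_1(t_1)\cdots\zeta_j(t_j)\,B_{j-1}K_{t_{j-1}}\cdots B_2K_{t_2}B_1u_{s,l}\ :\ \mathcal H\to\mathbb C^d\otimes\mathcal H .$$
The sum is over the tuples in the given order with $t_1=s$ and $t_j=t$. The next lemma shows that every peak gains a factor $\delta$.

**Lemma 2.6.** *If the order has $r$ peaks, then*
$$\max_t\sum_{s,l}\mathbb E\|W_{s,l,t}\Psi\|^2\le\Lambda d\delta^{r-1},\qquad \sum_{s,l,t}\mathbb E\|G_t^*W_{s,l,t}\Psi\|^2\le\Lambda d\delta^r. \tag{2.8}$$
*If the arc starts instead at a fictitious round $s=0$, with $u_{0,l}=e_l$ for $1\le l\le d$, the same bounds hold with $r-1$ in place of $r$.*

*Proof.* The operator $W_{s,l,t}$ is $t$-predictable. By Lemma 2.4 and $aN\lesssim\delta$, the first bound implies the second. We prove the first by induction on $r\ge2$.

Fix $t$, and let $i<j$ be the last peak before $j$. Then $t_i$ is the latest of $t_1,\dots,t_{j-1}$. So the only constraint involving $t$ is $t_i<t$, and we absorb it into $\zeta_i$. Expand by (2.7) all remaining inequalities that involve one of $t_{i+1},\dots,t_{j-1}$. If $i>1$, this writes $W_{s,l,t}$ as a linear combination of operators
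$$B_{j-1}\Big(\sum_{t'}\zeta'_{j-1}(t')K_{t'}\Big)\cdots B_{i+1}\Big(\sum_{t'}\zeta'_{i+1}(t')K_{t'}\Big)B_i\sum_{t'}G_{t'}\big(G_{t'}^*W'_{s,l,t'}\big). \tag{2.9}$$
Here $W'$ is an arc on the first $i$ positions, which has $r-1$ peaks. If $i=1$, the last sum is replaced by $\zeta_1'(s)u_{s,l}$. The coefficients of the combination are nonrandom, do not depend on $s$ or $l$, and have total modulus at most $\Lambda$.

All the operators above have norms bounded by a fixed power of $d$. By Lemma 2.5, replacing $\Psi$ by $\Pi_\tau\Psi$, or back, therefore costs an arbitrarily small power of $d$ for a suitable constant $\tau$. Since $\delta\ge1/d$, these errors are absorbed in (2.8).

When (2.9) is applied to $\Pi_\tau\Psi$, all intermediate vectors lie in the range of $\Pi_{\tau+2jc_0}$, so the norm bounds of Lemma 2.5 apply. Thus, for $i>1$, the expected squared norm of (2.9) applied to $\Psi$, summed over $s$ and $l$, is up to these errors at most
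$$\Lambda\sum_{s,l,t'}\mathbb E\|G_{t'}^*W'_{s,l,t'}\Psi\|^2\le\Lambda d\delta^{r-1},$$
by the induction hypothesis. For $i=1$ we have $r=2$, and the bound is
$$\Lambda\sum_{s,l}\mathbb E\|u_{s,l}\|^2\le\Lambda N=\Lambda d\delta .$$
The triangle inequality completes the induction.

With a fictitious first round, the only change is that the induction starts from $\sum_l\|e_l\|^2=d$. $\square$

**Lemma 2.7.** *For every fixed $m\ge2$,*
$$\Gamma_m\le\Lambda\,d\,\delta^{(3+\lceil\log_2m\rceil)/2}.$$
*The same bound holds for the part of a cycle sum in which the rounds have a prescribed relative order and precede a given round.*

*Proof.* It suffices to treat one relative order. A restriction to early rounds is absorbed into the weights. After a rotation, $t_m$ is the latest round.

Start from the interval of positions $\{1,\dots,m-1\}$. While the interval has more than one element, delete the position with the latest round and keep the longer of the two remaining intervals. Let $c$ be the position that survives. A step reduces the length from $\ell$ to at least $\lfloor\ell/2\rfloor$. So at least $\lceil\log_2m\rceil-1$ positions are deleted in this way.

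The round at a deleted position is later than the round at $c$ and than all rounds at positions between them. Hence that position is a peak of one of the two sequences of positions
$$(c,c+1,\dots,m),\qquad (c,c-1,\dots,1,m).$$
The endpoints $c$ and $m$ are peaks of both. The two numbers of peaks therefore satisfy
$$r_++r_-\ge3+\lceil\log_2m\rceil .$$

Write $s=t_c$ and $t=t_m$. Expand $K_s$ and use $K_t=G_tG_t^*$. The partial trace in (2.6) becomes
$$\sum_{l,l'}\big(u_{s,l'}^*B_cK_{t_{c+1}}\cdots B_{m-1}G_t\big)\,|l\rangle\langle l'|_s\,\big(G_t^*B_mK_{t_1}\cdots B_{c-1}u_{s,l}\big).$$
Expand by (2.7) the inequalities that compare an interior round of one sequence with an interior round of the other. The sum over tuples becomes a linear combination, with total coefficient modulus at most $\Lambda$, of expressions
$$\sum_{s,l,l',t}\big\langle G_t^*W^+_{s,l',t}\Psi,\ |l\rangle\langle l'|_s\,G_t^*W^-_{s,l,t}\Psi\big\rangle,$$
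where $W^\pm$ are arcs with $r_\pm$ peaks. By the Cauchy–Schwarz inequality and Lemma 2.6, each has expected modulus at most $\Lambda d\delta^{(r_++r_-)/2}$. $\square$

For short cycles, orthogonality gives a better range of $N$.

**Lemma 2.8.** *If $m\in\{3,4\}$ and $d\delta^3\le1$, then $\Gamma_m\le\Lambda(d\delta^3)^{1/2}$.*

*Proof.* Fix a relative order with $t_m$ the latest. Complex conjugation reverses the cycle, so we may assume that $t_{m-1}$ is not the latest of $t_1,\dots,t_{m-1}$. The corresponding part of the cycle sum is $\sum_t\langle\Psi,\operatorname{tr}_0(U_tK_t)\Psi\rangle$, where
$$U_t=\sum B_mK_{t_1}B_1\cdots K_{t_{m-1}}B_{m-1},$$
summed over the tuples in the given order with $t_m=t$. This operator is $t$-predictable.

The operator $U_te_l$ is an arc with a fictitious start, for the sequence $(0,t_{m-1},\dots,t_1,t)$. This sequence has at least four peaks. By Lemma 2.6,
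$$\max_t\sum_l\mathbb E\|U_te_l\Psi\|^2\le\Lambda d\delta^2,\qquad \sum_{t,l}\mathbb E\|G_t^*U_te_l\Psi\|^2\le\Lambda d\delta^3. \tag{2.10}$$

Put $\Theta_t=\operatorname{tr}_0(U_tK_t)-a\operatorname{tr}_0U_t$. By Lemma 2.4, $\mathbb E\langle\Theta_s\Psi,\Theta_t\Psi\rangle=0$ for $s<t$. Since $\sum_iu_{t,i}u_{t,i}^*\preceq c_0I$,
$$\|\operatorname{tr}_0(U_tK_t)\Psi\|^2=\sum_i\|G_t^*U_tu_{t,i}\Psi\|^2\le c_0\sum_l\|G_t^*U_te_l\Psi\|^2 .$$
Also,
$$\|a(\operatorname{tr}_0U_t)\Psi\|^2\le a^2d\sum_l\|U_te_l\Psi\|^2 .$$
So (2.10) gives $\mathbb E\|\sum_t\Theta_t\Psi\|^2\le\Lambda d\delta^3$.

Finally, Lemma 2.7 for cycles of length $m-1$ gives
$$a\sum_t\mathbb E|\langle\Psi,(\operatorname{tr}_0U_t)\Psi\rangle|\le\Lambda d\delta^3 .$$
Adding the two contributions proves the lemma. $\square$

We can now finish the proof of the theorem. Take $\gamma=2/(h+3)$ in (2.1), so that $\beta:=d\delta^{(h+3)/2}\le1$. Lemmas 2.2, 2.3 and 2.7, with $L=2^{2h+3}$, give
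$$\tfrac13-o(1)\le\Lambda(\beta+\beta^2).$$
Hence $\beta\ge1/\Lambda$, that is, $N\ge d^{1-2/(h+3)}/\Lambda$.

For $k\in\{3,4\}$, take $\gamma=1/3$ and $L=2^9$. Lemma 2.8 covers $m=3,4$. Lemma 2.7 gives $\Gamma_m\le\Lambda d\delta^3$ for $5\le m<L$, and $d\,\Gamma_L\le\Lambda(d\delta^3)^2$. Hence $d\delta^3\ge1/\Lambda$, that is, $N\ge d^{2/3}/\Lambda$. $\square$

**Proof of Theorem 1.3.** For a single-copy protocol, the operator observed in round $t$ is a row vector $\psi_t^*$. Thus $Y_{\mathbf t}=Y_{t_1}\otimes\dots\otimes Y_{t_m}$, where
$$Y_t=\frac{\psi_t\psi_t^*}{p\,\psi_t^*A\psi_t},\qquad \operatorname{tr}Y_t\le c_0,\qquad \mathbb E(Y_t\mid x_{<t})=aI .$$
The next lemma is the coloring and halving argument of [10]. We include the proof because our matrices are not centered.

**Lemma 2.9.** *For a single-copy protocol and every fixed $m\ge1$,*
$$\Gamma_m\lesssim\big(d\delta^{1+\lceil\log_2m\rceil}\big)^{1/2}+d\delta^m .$$

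*Proof.* Replace $Y_t$ by
$$\tilde Y_t=Y_t\,\mathbb 1\Big\{\Big\|\sum_{s<t}Y_s\Big\|\le\tau\Big\}.$$
A cycle sum is at most $(c_0N)^m$ in modulus. So by Lemma 2.1, for a suitable constant $\tau$, the replacement changes its expected modulus by at most $d\delta^m$. Now $\|\sum_t\tilde Y_t\|\le\tau+c_0$, and the conditional mean of $\tilde Y_t$ is $aI$ or $0$.

Color the rounds independently and uniformly with $m$ colors. Let $S_i(t)$ be the sum of the $\tilde Y_s$ over rounds $s\le t$ of color $i$. The cycle sum is $m^m$ times the average over colorings of $\operatorname{tr}[S_1(N)B_1\cdots S_m(N)B_m]$. Define
$$\phi_m=\sup\mathbb E\|S_1(t)B_1\cdots S_m(t)B_m\|_2^2,\qquad g_m=\sup\mathbb E\big|\operatorname{tr}[S_1(t)B_1\cdots S_m(t)B_m]\big| .$$
The suprema are over $t$, contractions, and nonrandom disjoint color classes. Put $\phi_0=g_0=d$.

In a round $t$ of color $i$, the product increases by $U\tilde Y_tU'$. The matrices $U$ and $U'$ are determined by $x_{<t}$ and have bounded operator norms. They contain $i-1$ and $m-i$ of the sums, respectively. One of them, say $U''$, contains at least $\lfloor m/2\rfloor$ sums.

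Since $\tilde Y_t^2\preceq c_0\tilde Y_t$, the increment has conditional second moment $\lesssim a\|U''\|_2^2$ in the Hilbert–Schmidt norm. Its conditional mean has norm $\lesssim a\|U''\|_2$. Use orthogonality for the centered increments and the triangle inequality for the means. This gives
$$\phi_m\lesssim(\delta+\delta^2)\max_{\lfloor m/2\rfloor\le j<m}\phi_j,\qquad\text{hence}\qquad \phi_m\lesssim d\delta^{\lceil\log_2(m+1)\rceil}.$$

The trace increases by $\operatorname{tr}(\tilde Y_tU'U)$. Because $\tilde Y_t$ has rank at most one, the conditional second moment of this increment is $\lesssim a\|U'U\|_2^2$. Its conditional mean has modulus at most $a|\operatorname{tr}(U'U)|$. Therefore
$$g_m\lesssim(\delta\phi_{m-1})^{1/2}+\delta g_{m-1},$$
and the lemma follows by induction on $m$. $\square$

To prove (i), suppose that $N\le d^{h/(h+1)}$, that is, $d\delta^{h+1}\le1$. Since $k\ge h+1$, Lemma 2.9 gives $\Gamma_m\lesssim(d\delta^{h+1})^{1/2}$ for each fixed $m\ge k$. For $L=2^{4h+4}$ it gives $d\,\Gamma_L=o(1)$. By Lemmas 2.2 and 2.3, $d\delta^{h+1}\gtrsim1$, which is (i).

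For (ii) we use the following result [10, Theorem 1 and Corollary 2]. For fixed $j\ge2$, fixed accuracy and any known Hermitian contraction $O$, a single-copy protocol estimates $\operatorname{tr}(O\rho^j)$ with success probability at least $2/3$ from $O(d^{h_j/(h_j+1)})$ copies, where $h_j=\lceil\log_2j\rceil$. Taking medians makes the failure probability an arbitrarily small constant. The case $j=1$ is a direct measurement. It remains to show that $k$ such moments nearly determine the target.

**Lemma 2.10.** *There are $C_\Delta$ and $\zeta=\zeta(\Delta,k)>0$ with the following property. Suppose $\rho,\tilde\rho\in\mathcal S_\Delta$, and $\operatorname{tr}\rho^j$ and $\operatorname{tr}(O\rho^j)$ are within $2\zeta$ of the corresponding quantities for $\tilde\rho$ for $1\le j\le k$. Then*
$$|\operatorname{tr}(OP(\rho))-\operatorname{tr}(OP(\tilde\rho))|\le(C_\Delta/k)^k .$$

*Proof.* Let $O_{ii}$ be the diagonal entries of $O$ in an eigenbasis of $\rho$. Define the polynomials
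$$\chi(z)=\prod_i(1-z\lambda_i),\qquad \chi_O(z)=\sum_iO_{ii}\lambda_i\prod_{l\ne i}(1-z\lambda_l),$$
and define $\chi_I$ in the same way with $O=I$. With $z_1=1/\lambda_1\le1/\Delta$, we have
$$\operatorname{tr}(OP(\rho))=\chi_O(z_1)/\chi_I(z_1).$$

Since $\sum_i\lambda_i=1$, the coefficient of $z^j$ in each of $\chi,\chi_O,\chi_I$ has modulus at most $1/j!$. So these polynomials and their derivatives are bounded by $e^{1/\Delta}$ on $[0,1/\Delta]$.

Their coefficients of degree less than $k$ are fixed polynomials in the given moments. This follows from Newton's identities and the formal identity
$$\chi_O(z)=\chi(z)\sum_{j\ge0}z^j\operatorname{tr}(O\rho^{j+1}).$$
For small $\zeta$, the three polynomials for $\rho$ and for $\tilde\rho$ therefore differ on $[0,1/\Delta]$ by at most
$$\omega:=3e^{1/\Delta}\Delta^{-k}/k!\,.$$

For $0\le z\le z_1$,
$$\prod_{l\ge2}(1-z\lambda_l)\ge\exp\Big(-\sum_{l\ge2}\frac{\lambda_l}{\lambda_1-\lambda_l}\Big)\ge e^{-1/\Delta}.$$
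Hence $\chi_I(z_1)\ge\Delta e^{-1/\Delta}$ and $\chi(z)\ge\Delta e^{-1/\Delta}(z_1-z)$. The same holds for $\tilde\rho$.

By symmetry we may assume $\tilde z_1\le z_1$. Since $\tilde\chi(\tilde z_1)=0$, we have $\chi(\tilde z_1)\le\omega$, and so $z_1-\tilde z_1\le\omega e^{1/\Delta}/\Delta$. The two ratios thus differ by at most $\omega$ times a constant depending only on $\Delta$. The claim follows from $k!\ge(k/e)^k$. $\square$

Estimate the $2k$ moments within $\zeta$, with joint success probability at least $2/3$. This takes $O(d^{h/(h+1)})$ copies. Choose any $\tilde\rho\in\mathcal S_\Delta$ whose moments are within $\zeta$ of the estimates, and output $\operatorname{tr}(OP(\tilde\rho))$. If there is no such state, output $0$. When all the estimates are accurate, $\rho$ itself is a candidate, and Lemma 2.10 proves (ii). $\square$

**Proof of Corollary 1.4.** Take $\Delta=1/2$, so that $\kappa=1/(16k)$. Only the testing argument in Lemma 2.2 has to be changed.

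Since $(T^k)_{0k}=\kappa^k$, the quantity $\operatorname{tr}(Z\rho^k)$ converges in probability to a constant plus $2\kappa^k\cos\theta$. An estimate with error $\varepsilon<\kappa^k$ therefore distinguishes $\theta=0$ from $\theta=\pi$.

For $\operatorname{tr}\rho^k$, use the same construction with $J_k=J_0$. This does not affect $\operatorname{tr}A$, the relations (2.2), or the proofs of Lemmas 2.3–2.8. The limiting matrix is now a weighted cycle on $k$ vertices, with the phase $e^{i\theta}$ on one edge. The only closed walks of length $k$ that depend on $\theta$ are the $2k$ walks going once around the cycle. Thus $\operatorname{tr}\rho^k$ converges in probability to a constant plus $2k\kappa^k\cos\theta$, and the same test applies. $\square$
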